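\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bo}{\mathrm{box}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\begin{document}
\title{The maximum boxicity of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boxicity of a graph is the smallest dimension in which it is the intersection graph of axis-parallel boxes. Esperet and Joret bounded it by $5g+3$ on a surface of genus $g$, and Scott and Wood showed that its maximum on a surface of Euler genus $g$ has order $\sqrt{g\log g}$. We prove that this maximum is $(\frac{3}{4\pi}+o(1))\sqrt{g\log g}$. We also determine asymptotically the maximum boxicity of graphs with $m$ edges, and the maximum dimension of adjacency posets of graphs on a surface.
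\end{abstract}
\maketitle

\section{Introduction}

The \emph{boxicity} $\bo(G)$ of a graph $G$, defined by Roberts~\cite{Rob}, is the smallest $d\ge1$ for which $G$ is the intersection graph of axis-parallel boxes in $\mathbb R^d$. Equivalently, $G$ has $d$ interval supergraphs on $V(G)$ such that each non-edge of $G$ is a non-edge of one of them. The \emph{Euler genus} of a surface is twice its number of handles if it is orientable, and its number of cross-caps otherwise. Logarithms are natural.

Planar graphs have boxicity at most three, by a theorem of Thomassen~\cite{Tho}. Esperet and Joret~\cite{EJ} proved the bound $5g+3$ for surfaces of genus $g$. For Euler genus $g$, Esperet~\cite{Esp16} improved this to $O(\sqrt g\log g)$. He also deduced a lower bound $\Omega(\sqrt{g\log g})$ from work of Erd\H os, Kierstead and Trotter~\cite{EKT} on random posets, and showed that the maximum boxicity of graphs with $m$ edges is $\Theta(\sqrt{m\log m})$. The best upper bound for surfaces so far is $(12+o(1))\sqrt{g\log g}$, due to Scott and Wood~\cite{SW}. For the related problem on graphs of bounded degree, see~\cite{GMNS}.

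The \emph{adjacency poset} $\mathcal P_G$ of $G$, introduced in~\cite{FT}, consists of $V(G)$ and a copy $\{v':v\in V(G)\}$, with $u<v'$ exactly when $uv$ is an edge. Its \emph{dimension} is the smallest number of linear orders with intersection $\mathcal P_G$. It is shown in~\cite{EJ} that $\dim(\mathcal P_G)\le2\,\bo(G)+\chi(G)+4$.

In this paper we find the leading constants. We prove that the maximum boxicity of a graph with at most $m$ edges, and of a graph embeddable in a given surface of Euler genus $g$, are respectively
\[
\Big(\frac{\sqrt3}{4\pi}+o(1)\Big)\sqrt{m\log m}
\qquad\text{and}\qquad
\Big(\frac{3}{4\pi}+o(1)\Big)\sqrt{g\log g}
\]
(Theorems~\ref{th:edges} and~\ref{th:sur}). So the constant $12$ can be replaced by $3/(4\pi)\approx0.2387$, and by nothing smaller. For adjacency posets the constant is $3/(2\pi)$.

The lower bounds come from a random graph. The main work is to show that no graph is worse. We use both ends of every interval graph, and the vertices at one end must have no neighbors at the other end. Pseudorandom edges can be avoided at no cost, but nearly complete bipartite subgraphs cannot. Section~\ref{sec:ineq} shows that the loss caused by these subgraphs is always recovered. That section uses numerical values of some explicit one-dimensional integrals, which are listed there. We end with a few open questions.

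\section{Boxicity and sequences of vertices}\label{sec:seq}

Let $N[v]$ be the closed neighborhood of $v$. A sequence of vertices \emph{separates} a pair $(a,b)$ if $a$ has an occurrence such that neither it nor any earlier term lies in $N[b]$. Such sequences are a standard tool in dimension theory, see~\cite{FK86}. Two sequences are \emph{compatible} if no term of one is equal or adjacent to a term of the other.

\begin{lem}\label{lem:seq}
If $L$ and $R$ are compatible, then $G$ has an interval supergraph in which every pair separated by $L$ or $R$ is a non-edge.
\end{lem}

\begin{proof}
Let $L=a_1,\dots,a_i$ and $R=b_1,\dots,b_j$, and put $t=i+j+2$. Let $l(v)=\min\{k:a_k\in N[v]\}$ and $r(v)=t-\min\{k:b_k\in N[v]\}$, where either value is $i+1$ if the set is empty. Map $v$ to $[l(v),k]$ if it first occurs as $a_k$, to $[t-k,r(v)]$ if it first occurs as $b_k$, and to $[l(v),r(v)]$ otherwise.
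\end{proof}

In particular, one interval graph handles all non-edges at a given vertex. Also, for $a\in S\setminus N[b]$, a random ordering of $S$ separates $(a,b)$ with probability $1/(|N[b]\cap S|+1)$. An interval supergraph of an induced subgraph extends to $G$ by making the other vertices universal.

The \emph{$k$-core} of $G$ is its largest induced subgraph of minimum degree at least $k$. The following reduction is implicit in~\cite{Esp16,SW}.

\begin{lem}\label{lem:core}
If $G$ has $n\ge2$ vertices and $k$-core $G'$, where $k\ge1$, then $\bo(G)\le\bo(G')+O(k\log n)$.
\end{lem}

\begin{proof}
The graph $G\setminus V(G')$ is $k$-degenerate, so its boxicity is at most $(k+2)\lceil2e\log n\rceil$ by~\cite{ACM}. Each of its vertices has fewer than $k$ neighbors in $G'$. Hence, with positive probability, $O(k\log n)$ random orderings of $V(G')$ separate all non-edges between the two parts.
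\end{proof}

Throughout, $\zeta$ is the Riemann zeta function, and
\[
\varphi(x)=-\log(1-e^{-x})=\sum_{k\ge1}\frac{e^{-kx}}k,\qquad \beta(x)=\frac{x}{e^x-1}.
\]
The number $\pi$ enters through $\int_0^\infty\varphi=\zeta(2)=\pi^2/6$. The next proof refines the counting method of~\cite{EKT}.

\begin{lem}\label{lem:low}
Let $p=\pi^2/(3\log n)$ and $G=G(n,p)$. With high probability, $\bo(G)\ge(\frac14-o(1))n$ and $\dim(\mathcal P_G)\ge(\frac12-o(1))n$.
\end{lem}

\begin{proof}
Fix $\eps>0$ and let $k=\lceil\log^3n\rceil$. Consider two families $\calT,\calT'$, each of at most $(\frac12-\eps)n$ sequences of at most $k$ distinct vertices. Call a non-edge $ab$ \emph{missed} if $a$ is preceded by a neighbor of $b$ in every member of $\calT$ containing $a$, and $b$ is preceded by a neighbor of $a$ in every member of $\calT'$ containing $b$. We claim that with high probability every choice of $\calT,\calT'$ misses a non-edge.

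Fix $\calT,\calT'$. Discard, from the graph and the sequences, the at most $n/k$ vertices lying in more than $k^2$ sequences. This creates no new missed pair. For a vertex $a$ that starts no member of $\calT$, let $\gamma_a$ be the sum of $\varphi(pi)$ over its occurrences in $\calT$, where $i\ge1$ is the number of earlier terms. Then
\[
\sum_a\gamma_a\le|\calT|\,\zeta(2)/p\le(\tfrac12-\eps)\tfrac n2\log n .
\]
So at least $\eps n-n/k$ such vertices have $\gamma_a\le(\frac12-\eps)\log n$. The same holds for $\calT'$, with weights $\gamma'_b$.

Let $S_v$ consist of $v$ and all terms of the sequences containing $v$. We can greedily choose $\Omega(n/k^6)$ vertices $a$ of the first kind and as many vertices $b$ of the second kind, so that all their sets $S_v$ are disjoint. Whether $ab$ is missed depends only on the pairs in $S_a\times S_b$, so these events are independent. By Harris's inequality each has probability at least $(1-p)e^{-\gamma_a-\gamma_b'}\ge\frac12n^{-1+2\eps}$. Thus no pair is missed with probability at most $\exp(-\Omega(n^{1+2\eps}/k^{12}))$. There are only $\exp(O(nk\log n))$ choices of $\calT,\calT'$, which proves the claim.

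With high probability any two sets of $k$ vertices are joined by an edge. Suppose that the interval of $a$ lies to the left of that of $b$ in an interval supergraph. No edge joins the intervals ending no later than $a$ to those starting no earlier than $b$, so one of these two sets has size less than $k$. Given $d$ interval supergraphs with intersection $G$, take from each the first $k$ vertices by increasing right endpoint, and the first $k$ by decreasing left endpoint. With $\calT=\calT'$ formed by these $2d$ sequences, no non-edge is missed. Hence $2d>(\frac12-\eps)n$.

Similarly, given $d$ linear orders with intersection $\mathcal P_G$, let $\calT$ list the top $k$ elements of $V(G)$ in each order, from the top down. Let $\calT'$ list the bottom $k$ elements of the copy, from the bottom up. If $b'<a$ in one of the orders, then no edge joins $\{u:u\ge a\}$ to $\{v:v'\le b'\}$. Again no non-edge is missed, so $d>(\frac12-\eps)n$.
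\end{proof}

\section{A weighted inequality}\label{sec:ineq}

Let $V$ be a finite set with a measure $\mu$, and let $H$ be a symmetric $0/1$ matrix on $V$. It will mark the pairs lying in nearly complete bipartite subgraphs. Write $H(v)=\{u:H(u,v)=1\}$ and $h_v=\mu(H(v))$, and assume that $h_v\le1$ for all $v$. Put
\[
\gamma_{au}=\mu(H(a)\cap H(u)),\qquad\theta_{au}=\gamma_{au}/h_a,\qquad P_a=\sum_{v\in H(a)}\mu(v)h_v ,
\]
with $\theta_{au}=0$ if $h_a=0$. Note that $\sum_u\mu(u)\gamma_{au}=P_a\le h_a$. Define
\[
\varrho(h)=\min\big(\sqrt{h/18},\tfrac1{31}\big),\qquad\kappa(h)=1+3\varrho(h)^2,\qquad\Pi(h)=\int_0^h\big(\tfrac12\kappa+\varrho\big),
\]
and let $\kappa_0=\kappa(1)=1+\frac3{961}$. The function $\Pi$ is convex, $\frac12\le\Pi'\le0.534$, and $\Pi(h)\ge0.53381h-0.000217$.

In Section~\ref{sec:edges}, vertices are proposed at random times $\tau$, and a proposal of $v$ survives with probability about $e^{-h_v\tau}$. To compensate for this, the survivors are ordered by
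\[
t_v(\tau)=\frac{\tau}{1+\Pi(h_v)\tau}.
\]
The next lemma bounds the density of earlier survivors at $u$, given a survivor $(a,\tau)$. Let $\ell_a(u,\tau)=\kappa(h_u)\big((1-\theta_{au})t_a(\tau)+\theta_{au}\tau\big)$.

\begin{lem}\label{lem:order}
The integral of $\exp(-h_u\sigma+\gamma_{au}\min(\sigma,\tau))$ over all $\sigma>0$ with $t_u(\sigma)<t_a(\tau)$ is at most $\ell_a(u,\tau)$.
\end{lem}

\begin{proof}
Write $\kappa,\varrho,\Pi'$ for the values at $h_u$. For $y\ge0$ we have $\frac y2\coth\frac y2\ge\sqrt{1+y^2/6}$, and $1+\varrho y\le\kappa\sqrt{1+y^2/6}$ by Cauchy--Schwarz. Hence $\kappa y/(1-e^{-y})\ge1+\Pi'y$.

The range of integration is $\sigma<\sigma_0$, where $1/\sigma_0=(1/\tau+\Pi(h_a)-\Pi(h_u))_+$. So the integral $J$ is at most $\int_0^{\sigma_0}e^{-(h_u-\gamma_{au})\sigma}d\sigma$. By the inequality above and the convexity of $\Pi$,
\[
\frac\kappa J\ge\frac1{\sigma_0}+\Pi'\cdot(h_u-\gamma_{au})\ge\frac1\tau+\Pi(h_a)-\Pi(\gamma_{au})\ge\frac{1-\theta_{au}}{t_a(\tau)}+\frac{\theta_{au}}\tau .
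\]
The lemma follows from the convexity of $1/x$.
\end{proof}

We next estimate some integrals that depend on one parameter $c>0$. Put $h=1/(1+c)$ and $s=1-h$. Let $\lambda=0.53$ if $c\le7.5$, and $\lambda=0.499$ otherwise. Write $t=\tau/(1+\lambda h\tau)$, $B=1/(e^{st}-1)$ and $\langle f\rangle=\int_0^\infty fe^{-2h\tau}d\tau$. For $0\le x\le h$ and $0\le r\le1$, let
\begin{gather*}
F=\langle\varphi(st)\rangle,\qquad M_x=\lambda\Big\langle\frac{Bt^2}{1-\lambda^2x^2t^2}\Big\rangle,\qquad Q_x=\frac{\lambda^2s}{M_x}\Big\langle\frac{Bt^3}{1-\lambda^2x^2t^2}\Big\rangle,\\
\Phi(r)=\sup_{w\ge0}\Big\langle\tau\log(1+wB)-\frac{wB\tau}{1+2\lambda hr\tau}\Big\rangle,\qquad C=\sup_{0<r\le1}\frac{0.534\,\kappa_0\Phi(r)}{2\lambda hr}.
\end{gather*}

\begin{table}[htbp]
\centering
\begin{tabular}{c|cccc|ccc}
$c$&$F\ge$&$M_x\le$&$Q_x\le$&$C\le$&$r_0$&$r_1$&$\Theta\le$\\\hline
$[0.2,0.5]$&1.69&0.84&0.15&0.020&0&0.09&0\\
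$[0.5,1.5]$&1.6498&0.70&0.40&0.049&0&0.29&0\\
$[1.5,2]$&1.6526&0.78&0.51&0.063&0&0.47&0.0018\\
$[2,2.5]$&1.6604&0.86&0.61&0.075&0&0.78&0.0095\\
$[2.5,3]$&1.6669&0.93&0.70&0.085&0.007&1&0.0164\\
$[3,3.5]$&1.674&0.99&0.78&0.092&0.015&1&0.0195\\
$[3.5,4]$&1.674&1.04&0.85&0.097&0.021&1&0.0208\\
$[4,5]$&1.678&1.12&0.96&0.104&0.029&1&0.0246\\
$[5,6]$&1.678&1.17&1.04&0.104&0.029&1&0.0206\\
$[6,7.5]$&1.673&1.24&1.13&0.104&0.029&1&0.0186
\end{tabular}
\medskip
\caption{The last three columns are used in Lemma~\ref{lem:pair}.}\label{tab}
\end{table}

\begin{lem}\label{lem:num}
For $0.2\le c\le7.5$, the bounds on $F,M_x,Q_x,C$ in Table~\ref{tab} hold. Moreover $M_x\ge0.52$ in this range, and $M_x\ge0.61$ if $1.5\le c\le2$. For $c>7.5$,
\[
F\ge\zeta(2)/s-1.2802\,h/s^2,\qquad M_x\le1.2/s,\qquad Q_x\le1.348\,s,\qquad C\le1.08\,h .
\]
\end{lem}

\begin{proof}
Put $y=2h\tau$ and $z=ht=y/(2+\lambda y)$. Let $\EE$ denote expectation when $y$ is exponential with mean $1$. We have $e^{-2h\tau}d\tau=W(z)\,dt$, where $W(z)=(1-\lambda z)^{-2}e^{-2z/(1-\lambda z)}$ for $z<1/\lambda$, and $W(z)=0$ otherwise. Let $\tilde W=W/(1-\lambda^2z^2)$. All nonconstant Taylor coefficients of $\log\tilde W$ are negative, and the first one is $2\lambda-2$.

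We use several times that multiplying a density by a decreasing function does not increase its mean. It gives $Q_x\le Q_h$. It also shows that $Q_h$ increases with $c$ for fixed $\lambda$, since $Q_h/\lambda$ is the mean of the density proportional to $\sigma\beta(\sigma)\tilde W(\sigma/c)$. Clearly $M_0\le M_x\le M_h$.

\smallskip
We first bound $\Phi$. Let $U=\lambda y$ and $I(r)=s\langle B\tau\,rU/(1+rU)\rangle$, so that $I:=I(1)=2hsM_h$. As a density in $y$, the integrand of $I$ is $ye^{-y}$ times a decreasing function, so it gives $U$ a mean of at most $1.06$. Jensen's inequality for the concave function $(1+U)/(1+rU)$ yields
\[
I(r)\le\frac{2.06\,r}{1+1.06\,r}\,I\le1.001\sqrt r\,I .
\]
Put $w=s\omega$ and $\vartheta=s\tau B$. Since $v-\log(1+v)\ge v^2/(2+4v/3)$ for $v\ge0$,
\[
\Phi(r)\le\sup_{\omega\ge0}\Big(\omega I(r)-\Big\langle\frac{\omega^2\vartheta^2}{2\tau+4\omega\vartheta/3}\Big\rangle\Big).
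\]
The fraction increases with $\vartheta$.

If $h\le\frac12$, then $\log(\tau/t)\ge\lambda ht$ and $\log\beta(x)\ge-x/2-x^2/24$ give $\vartheta\ge\exp((0.999h-\frac12)\tau-\tau^2/24)$. So the subtracted term is at least
\[
\Psi(\omega)=\int_0^\infty e^{-1.001\tau-\tau^2/12}\frac{\omega^2\,d\tau}{2\tau+4\omega/3}\ge0.358\,\omega-0.0443 .
\]
The last step integrates $\omega^2/Y\ge2j\omega-j^2Y$, with $Y=2\tau+4\omega/3$ and $j=3/(16\tau+4)$. As $\Psi(\omega)/\omega^2$ is decreasing, rescaling $\omega$ gives $\Phi(r)\le0.346\,I(r)^2$ provided that $I\le0.358$.

If $h>\frac12$, then $B\ge1/(st)-\frac12$ gives $\vartheta\ge1$. With $j=9/(40y+12)$ we get $\int_0^\infty e^{-y}\omega^2(2y+4\omega/3)^{-1}dy\ge0.407\,\omega-0.06$. In the same way, $\Phi(r)\le0.37\,I(r)^2$ provided that $2hI\le0.407$.

\smallskip
Let $c\le7.5$. Define
\[
N(c)=\EE\frac{z\beta(cz)}{1-\lambda^2z^2},\qquad\psi(c)=\EE\varphi(cz)+\log c .
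\]
Then $F=\frac{1+c}2(\psi-\log c)$, $M_h=\lambda(1+c)^3N/(2c)$ and $I=\lambda(1+c)N$. The function $N$ is convex because $\beta$ is. The function $\psi$ is concave because $\varphi(x)+\log x$ is. Quadrature gives the following values, with $N$ and $Q_h$ rounded up and $\psi$ rounded down.
\[
\footnotesize\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccccccc}
c&0.2&0.5&1.5&2&2.5&3&3.5&4&5&6&7.5\\\hline
N&.365&.335&.251&.2172&.1883&.1638&.1429&.1252&.0974&.0772&.0565\\
Q_h&&.15&.40&.51&.61&.70&.78&.85&.96&1.04&1.13\\
\psi&&&&&&1.9359&&2.0588&2.1706&2.2727&2.4104
\end{array}
\]
Bounding $N$ by its chords gives the column for $M_x$. It also gives $I\le0.351$ for $c\ge1$, and $2hI\le0.387$ for $c<1$. Hence $C\le0.0493(1+c)^3N^2$ for $c\ge1$, and the same holds with $0.0527$ for $c<1$. This gives the column for $C$.

For $c\ge3$, the column for $F$ follows by bounding $\psi$ by its chords. For $c\le3$ we use $\varphi(x)\ge-\log x+x/2-x^2/24$. The moments $\EE(-\log z)=1.48710\ldots$, $\EE z=0.34362\ldots$ and $\EE z^2=0.18330\ldots$ give
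\[
\psi(c)\ge1.48709+0.1718c-0.00764c^2 ,
\]
which yields the remaining entries. Jensen's inequality gives $M_0\ge0.182(1+c)^3\beta(0.534c)/(2c)$, and hence the lower bounds on $M_x$.

\smallskip
Let $c>7.5$. Then $W(z)\ge1-1.065z$, and the bound on $F$ follows from $\int_0^\infty x\varphi(x)\,dx=\zeta(3)$. Both $\tilde W(z)e^z$ and $e^{-ht}\beta(st)/\beta(t)=s(1-e^{-t})/(1-e^{-st})$ decrease from $1$. Comparing with $t\beta(t)$, we get $M_h\le2\lambda\zeta(3)/s$ and $Q_h\le3\lambda s\zeta(4)/\zeta(3)$. Thus $I\le2.4h<0.358$, and the bound on $C$ follows.
\end{proof}

We can now state the inequality. Fix $\eps>0$ and $a,b\in V$. Suppose that each $v\in\{a,b\}$ comes with numbers $s_v\ge0$ and $s'_v\ge\eps$ such that
\begin{equation}\label{eq:deg}
h_v+s_v\le1,\qquad d_v:=\tfrac12(1+\kappa_0)h_v+s_v'\le\kappa_0 .
\end{equation}
The \emph{cost} of $v$ is
\begin{equation}\label{eq:cost}
\rho_v=h_v+s'_v-(\kappa(h_v)-1)s_v+\frac{P_v-h_v^2}{10\,\zeta(2)} .
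\end{equation}
Call $f:V\to[0,1]$ \emph{admissible} for $b$ if $f=1$ on $H(b)$ and $\eps+\sum_{u\notin H(b)}\mu(u)\kappa(h_u)f(u)\le s'_b$. Let $\Gamma(a,b)$ be the infimum, over all such $f$, of
\[
\sum_{k\ge1}\frac1k\int_0^\infty e^{-E_{ab}}\,d\tau,\qquad E_{ab}=h_a\tau+k\eps t_a(\tau)+\sum_u\mu(u)\big(1-(1-f(u))^k\big)\ell_a(u,\tau).
\]

\begin{lem}\label{lem:pair}
$\sqrt{\Gamma(a,b)\Gamma(b,a)}\ge\zeta(2)\big(2-\frac12(\rho_a+\rho_b)\big)$.
\end{lem}

\begin{proof}
Assume that $h_a\ge h_b$. Let $d=\frac12(d_a+d_b)$, and define $h$, $s$, $c$ by $hd=\frac14(1+\kappa_0)(h_a+h_b)$, $s=1-h$ and $c=s/h$. Fix admissible functions for $a$ and $b$. By Cauchy--Schwarz, it suffices to bound from below
\[
\Gamma=\sum_k\frac1k\int_0^\infty e^{-(E_{ab}+E_{ba})/2}\,d\tau .
\]

We first remove the easy cases. Since $E_{ab}\le(h_a+\kappa_0h_b+ks'_b)\tau$, we have $d\Gamma\ge Z(h):=\sum_k1/(k(2h+ks))$. If $h=0$, this gives $\Gamma\ge\zeta(2)/d\ge\zeta(2)(2-d)$, as required. The function $Z$ is convex, with
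\[
Z(\tfrac15)=5-5\log2,\quad Z(\tfrac13)=Z(\tfrac12)=\tfrac32,\quad Z(\tfrac35)=\tfrac{55}{36},\quad Z(\tfrac56)>1.757 .
\]
So $Z\ge1.47$ everywhere, and $Z>1.757$ for $c\le0.2$. On the other hand $\rho_v\ge0.939d_v-0.0032$. The quantity $\zeta(2)d(2.0032-0.939d)$ is at most $1.457$ for $d\le\frac58$, and at most $1.752$ for $d\le\kappa_0$. We may therefore assume that $h>0$, $d\ge\frac58$ and $c\ge0.2$.

\smallskip
Take $\lambda$ as in Lemma~\ref{lem:num}. The mean of $\Pi(h_a)$ and $\Pi(h_b)$ is at least $\lambda hd$; for $c\le7.5$ this uses $hd\ge\frac5{68}$. Scale these two numbers down by a common factor to numbers $\alpha_a,\alpha_b$ with mean $\lambda hd$. Put $t'_v=\tau/(1+\alpha_v\tau)\ge t_v(\tau)$, and
\[
x=\frac{\alpha_a-\alpha_b}{2\lambda d},\qquad\tilde x=\frac{(1+\kappa_0)(h_a-h_b)}{4d},\qquad\hat e=\frac{d_a-d_b}{2d}.
\]
Then $x,\tilde x\in[0,h]$ and $|\hat e|\le(\kappa_0-d)/d$. The bounds on $\Pi'$ give $0.99x\le\tilde x\le1.07x$ if $c\le7.5$, and $\tilde x\ge0.93x$ otherwise.

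Using $1-(1-f)^k\le kf$, we obtain
\begin{multline}\label{eq:E}
E_{ab}\le(h_a+\kappa_0h_b)\tau+ks'_bt'_a-(\tau-t_a(\tau))\sum_{u\in H(b)}\mu(u)(1-\theta_{au})\\
+\sum_{u\notin H(b)}\mu(u)\kappa(h_u)\theta_{au}\Big(\big(1-(1-f(u))^k\big)\tau-kf(u)t'_a\Big).
\end{multline}
Let $E_0=2hd\tau+ksd\tau/(1+\lambda hd\tau)$. We apply $e^{-E}\ge e^{-E_0}(1+E_0-E)$, so we must integrate each term of~\eqref{eq:E} against $\sum_kk^{-1}e^{-E_0}d\tau$. After the substitution $\tau\mapsto\tau/d$, this measure has total mass $F/d$.

The first terms of~\eqref{eq:E} for $E_{ab}$ and $E_{ba}$ average to $2hd\tau$. In the new variable, $\frac12(s'_bt'_a+s'_at'_b)$ equals
\[
st-\frac{\lambda xt^2(\tilde x-\hat e-\lambda sxt)}{1-\lambda^2x^2t^2}.
\]
So the second terms contribute $M_xx(\tilde x-\hat e-Q_xx)/d$ to the lower bound.

For the third term, note that $\tau-t_a(\tau)\ge h_a\tau^2/(2+\tau)$, and that $E_0\le2\kappa_0\tau$ for $k\le2$. By Jensen's inequality, $\int_0^\infty e^{-l\tau}\tau^2(2+\tau)^{-1}d\tau\ge2/(l^2(2l+3))$. Hence the integral of $\tau-t_a(\tau)$ is at least $0.1h_a$.

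For the last term, use $\sum_kk^{-1}e^{-kst}(1-(1-w)^k)=\log(1+wB)$. It shows that the large bracket integrates to at most $d^{-2}\Phi(\alpha_a/(2\lambda hd))$. This is at most $Ch_a/(\kappa_0d^3)$, because $\alpha_a\le0.534h_a$. Since $\sum_u\mu(u)\theta_{au}\le1$, the last two terms of~\eqref{eq:E} together integrate to at most
\[
0.1(P_a-h_ah_b)+h_a(C/d^3-0.1)_+ .
\]

The terms $P_a,P_b$ now cancel against those in~\eqref{eq:cost}, and $0.1d\cdot\frac12(h_a-h_b)^2\le0.202\tilde x^2$. So it remains to prove that
\begin{multline}\label{eq:goal}
F-\zeta(2)(1+d\delta)\\
\ge0.202\tilde x^2-M_xx(\tilde x-\hat e-Q_xx)+h\Big(\frac Cd-0.1d^2\Big)_+-\zeta(2)(1-d)^2 ,
\end{multline}
where $\delta$ is the mean of $\frac12(\kappa_0-1)h_v+(\kappa(h_v)-1)s_v$ over $v=a,b$. From $s_v\le1-h_v$ and $\kappa(h_v)-1\le h_v/6$ we get
\[
\zeta(2)d\delta\le\min\big(0.005152(1-h/2),\,0.279h\big).
\]

\smallskip
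Suppose first that $c\le7.5$, and put $u=\kappa_0-d\ge0$. Then $1/d\le1+u+1.6u^2$, $|\hat e|\le u+1.6u^2$ and $\zeta(2)(1-d)^2\ge1.6u^2-0.00058$. The constants $r_0,r_1$ in Table~\ref{tab} are chosen so that, for all $u\ge0$,
\[
C(1+u+1.6u^2)-0.1(1-u)^2\le r_0+r_1u^2 .
\]
As $M_x\ge0.52$, the right side of~\eqref{eq:goal} does not decrease when $\tilde x$ is replaced by $0.99x$. We maximize the resulting quadratic in $u$ and use $x\le h$. It then suffices that $F-1.6507+0.0025h\ge\Theta$, where
\[
\Theta=hr_0+h^2\Big(0.202+\frac{M_x^2}{4A}-M_x(0.99-Q_x)\Big)_+,\qquad A=1.6-h(1.6M_x+r_1).
\]
On each row of Table~\ref{tab}, replace $h$ and $Q_x$ by their largest values, and $A$ by its smallest value, which is positive. The bracket is then convex in $M_x$, so we need only evaluate it at the two bounds on $M_x$ from Lemma~\ref{lem:num}. This gives the last column, which is at most $F-1.6507+0.0025h$ on every row.

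\smallskip
Suppose now that $c>7.5$, so that $h<\frac2{17}$. Put $u=|1-d|$. By Lemma~\ref{lem:num},
\begin{gather*}
0.202\tilde x^2-M_xx(\tilde x-Q_xx)\le h^2(0.704-1.116h),\\
M_xx\hat e\le1.36h(u+1.6u^2+0.005),\\
h(C/d-0.1d^2)_+\le8.5h^2(0.1271/d-0.1d^2)_+\le h^2(0.231+2.79u+0.89u^2).
\end{gather*}
Maximizing over $u$, we find that the right side of~\eqref{eq:goal} is at most $1.46h^2-1.1h^3+0.007h$. The left side is at least
\[
\zeta(2)h/s-1.2802h/s^2-\min(0.00516,\,0.279h).
\]
Let $h_0=0.00516/0.279$. The difference of these two bounds is concave on $[0,h_0]$ and on $[h_0,\frac2{17}]$. It vanishes at $0$ and exceeds $0.0005$ at $h_0$ and at $\frac2{17}$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Graphs with $m$ edges}\label{sec:edges}

We fix a small $\eps>0$, then a large integer $K$, then a small $\eta>0$, and let $m\to\infty$. Implicit constants may depend on $\eps$ and $K$ but not on $\eta$, except that those in $O(\eps)$ are absolute. Put
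\[
\Delta=\big\lceil\sqrt{8\zeta(2)m/\log m}\,\big\rceil .
\]

In the next two lemmas we consider a graph with vertex set $V$, with $|V|\le\sqrt m\log^2m$, at most $m$ edges, and maximum degree less than $\Delta$. Let $A$ be its adjacency matrix plus the identity. Given a partition of $V$ into \emph{classes}, let $\bar A$ be obtained by averaging $A$ over each pair of classes. Set $H(u,v)=1$ if $\bar A(u,v)>1-\eps^2$, and $H(u,v)=0$ otherwise. Set $D=(\bar A-A)/(1-\bar A)$ where $H=0$, and $D=0$ where $H=1$.

The entries of $D$ are $O(1)$. The rows of $|D|$ and $H$ have sums $O(\Delta)$, and their total sums are $O(m)$. The following is a sparse variant of the weak regularity lemma of Frieze and Kannan~\cite{FK99}.

\begin{lem}\label{lem:reg}
There is a partition into $m^{o(1)}$ classes with $\operatorname{tr}D^4\le\eta m\Delta^2$.
\end{lem}

\begin{proof}
Norms in this proof are Frobenius norms. Suppose that a partition has $\operatorname{tr}D^4>\eta m\Delta^2$. Then $T=D^3/\Delta^2$ satisfies $\langle D,T\rangle>\eta m$ and $\|T\|^2=O(m)$.

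Let $j=(\log\log m)^2$. Take two independent samples of $V$, each containing every vertex with probability $j/\Delta$. Let $S_1,S_2$ be the diagonal matrices equal to $\Delta/j$ on these samples, and put $T'=DS_1DS_2D/\Delta^2$. For any matrices $X,Y$, the expected value of $\|XS_iY-XY\|^2$ is at most $\Delta/j$ times $\sum_v\|X(\cdot,v)\|^2\|Y(v,\cdot)\|^2$. Applying this twice gives $\EE\|T'-T\|^2=O(m/j)$.

A row of $A$ has more than $12j$ ones in the samples with probability at most $2^{-12j}$. So we can fix samples of size $(\log m)^{O(1)}$ for which $\|T'-T\|^2=o(m)$ and only $o(m/\Delta)$ vertices have such a row. Replace the rows and columns of these vertices in $T'$ by zeros. We still have $\langle D,T'\rangle\ge\eta m/2$.

Split each class according to the restrictions of the rows of $A$ to the samples, keeping the vertices above together. This multiplies the number of classes by $m^{o(1)}$, and $T'$ is constant on each pair of new classes. Hence $\bar A-A$ has inner product at least $\eta m/2$ with a matrix that is constant on these pairs and has norm $O(\sqrt m)$. By Pythagoras' theorem, $\|\bar A\|^2$ increases by $\Omega(\eta^2m)$. As $\|\bar A\|^2\le3m$, a bounded number of refinements of the trivial partition suffices.
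\end{proof}

From now on, matrix products and inner products are taken with respect to a measure $\mu$ on $V$. For instance, $DH(a,u)=\sum_vD(a,v)H(v,u)\mu(v)$. Let
\[
\err(v)=\sum_u\mu(u)\big(|D^2|+|DH|+|HD|\big)(v,u)^2+\sum_{u,u'\in H(v)}\mu(u)\mu(u')|D^2(u,u')| .
\]
The rejection rule in the next proof is adapted from Mat\'ern's hard-core process~\cite{Mat}. For the Mecke equation and the other facts on Poisson processes, see~\cite{LP}.

\begin{lem}\label{lem:proc}
Suppose that $\mu(v)\le3/\Delta$ and $h_v\le1$ for all $v$, and that $\err(v)=O(\eta^{1/4})$ on a set $U\subseteq V$. Then there are random compatible sequences $L,R$ of points $(v,\tau)\in U\times[0,K]$, each ordered by $t_v(\tau)$, with the following properties.
\begin{enumerate}
\item[(i)] For any two vertices $u,v$, possibly equal, the expected number of pairs of distinct points at $u$ and $v$ is $O(\Delta^{-2})$. The expected number of points at $v$ is $O(\mu(v))$.
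\item[(ii)] Let $a\in U$ and $Y\subseteq U$ with $\mu(Y)\le K$. In each of $L$ and $R$, the expected number of points at $a$ that are preceded by no point in $Y$ is at least
\[
\mu(a)\Big(\int_0^K\exp\Big(-h_a\tau-\sum_{u\in Y}\mu(u)\ell_a(u,\tau)\Big)d\tau-O(\eta^{1/8})\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\calL$ be a Poisson process on $V\times[0,K]$ with intensity $\mu(v)\,d\tau$. Given $\calL$, let $\calR$ be a Poisson process with intensity $\xi(v)\mu(v)\,d\tau$, where
\[
\xi(v)=\exp\Big(-K\sum_u\mu(u)D(u,v)\Big)\prod_{(u,\sigma)\in\calL}(1+D(u,v)).
\]
Then $\EE\xi(v)=1$ and $\EE\xi(v)\xi(v')=\exp(KD^2(v,v'))=O(1)$, which will give (i).

A point $(v,\tau)$ of either process is \emph{blocked} if the other process meets $H(v)\times[0,\tau]$. Let $L$ and $R$ consist of the unblocked points of $\calL$ and $\calR$ in $U$. Suppose that $(u,\sigma)\in\calL$ and $A(u,v)=1$. If $H(u,v)=0$, then $\xi(v)=0$. If $H(u,v)=1$ and $(v,\tau)\in\calR$, then the later of the two points is blocked. So $L$ and $R$ are compatible.

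By the Mecke equation, we may prove (ii) by inserting a point $(a,\tau)$ and integrating over $\tau$.

\smallskip
Consider first $R$. The inserted point carries the weight $\xi(a)$. Weighting by $\xi(a)$ turns $\calL$ into a Poisson process with density $1+D(a,\cdot)$ relative to $\mu\,d\sigma$. As $D$ vanishes where $H=1$, the point $(a,\tau)$ is unblocked with probability $e^{-h_a\tau}$. Condition on this event. The exponential formula shows that the expectation of $\xi(u)\mathbf 1[(u,\sigma)\text{ is unblocked}]$ is
\[
\exp\big(-h_u\sigma+\gamma_{au}\min(\sigma,\tau)+(KD^2-\sigma DH-\tau HD)(a,u)\big).
\]
The last term is bounded. By Cauchy--Schwarz, its absolute value has $\mu$-sum $O(\eta^{1/8})$ over $Y$. Given $\calL$, the unblocked points of $\calR$ form a Poisson process. So Jensen's inequality and Lemma~\ref{lem:order} give (ii).

\smallskip
Consider now $L$, with $(a,\tau)$ inserted in $\calL$. Suppose that we replace $\xi$ by $\xi_0=1+D(a,\cdot)$. Then $\calR$ is independent of $\calL$, and the unblocked points of $\calL$ are Poisson given $\calR$. So the previous argument applies, with error term $-\sigma DH(a,u)$. It remains to show that this replacement changes the relevant probability by $O(\eta^{1/8})$.

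Let $J$ be the set of points of $\calL$ in $Y$ that precede $(a,\tau)$. For $I\subseteq J$, let $g_I(v)$ be the largest $\sigma$ such that $(u,\sigma)\in I\cup\{(a,\tau)\}$ for some $u\in H(v)$, or $0$ if there is none. By inclusion--exclusion, the probability given $\calL$ that $(a,\tau)$ is unblocked and all of $J$ is blocked equals $\sum_{I\subseteq J}(-1)^{|I|}e^{-\langle g_I,\xi\rangle}$. So the change is at most $\EE\sum_I|\langle g_I,\xi-\xi_0\rangle|$.

We apply the Mecke equation to the sets $I$ of size $j$. Their points $(u_i,\sigma_i)$ are then integrated over a set of measure at most $K^2$ each, with a factor $1/j!$. Also $\xi$ becomes $\xi^*\xi_0\prod_i(1+D(u_i,\cdot))$, where $\xi^*$ is an independent copy of the original $\xi$.

Suppose that $|g|\le O(1)^{j+1}$, and that $g$ is supported on $j+1$ sets $H(u)$ with $u\in U$. Split $g$ into $j+1$ pieces accordingly, and use the second part of $\err(u)$. This shows that $\|Dg\|=\langle g,D^2g\rangle^{1/2}$ and the standard deviation of $\langle g,\xi^*\rangle$ are both at most $O(1)^{j+1}\eta^{1/8}$. We may thus replace $\xi^*$ by $1$ at this cost.

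Expanding $\prod_i(1+D(u_i,\cdot))-1$ as a telescoping sum leaves the $j$ terms $(Dg_i)(u_i)$, where
\[
g_i=g_{I\setminus\{(u_i,\sigma_i)\}}\;\xi_0\prod_{i'<i}(1+D(u_{i'},\cdot)).
\]
Here we could omit the $i$th point from $I$ because $D(u_i,\cdot)$ vanishes on $H(u_i)$. Now $g_i$ does not depend on that point, so the $\mu$-sum of $|Dg_i|$ over $u_i\in Y$ is at most $\sqrt K\|Dg_i\|$. The total change is at most $\sum_jO(1)^{j+1}\eta^{1/8}/j!=O(\eta^{1/8})$.
\end{proof}

\begin{thm}\label{th:edges}
The maximum boxicity of a graph with at most $m$ edges is $\big(\frac{\sqrt3}{4\pi}+o(1)\big)\sqrt{m\log m}$.
\end{thm}

\begin{proof}
With high probability the graph in Lemma~\ref{lem:low} has $(1+o(1))\pi^2n^2/(6\log n)$ edges. This gives the lower bound.

For the upper bound, note that $m/(2\Delta)\sim\frac{\sqrt3}{4\pi}\sqrt{m\log m}$. So it suffices to prove that $\bo(G)\le(1+O(\eps))m/(2\Delta)$. Remove the isolated vertices and apply Lemma~\ref{lem:core} with $k=\sqrt m/\log m$. Then remove the $o(m/\Delta)$ vertices of degree at least $\Delta\sqrt{\log m}$, at the cost of one interval graph each. We may now assume that $G$ has at most $2\sqrt m\log m$ vertices and maximum degree $o(m/\Delta)$.

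\smallskip
We begin by choosing a set $U$ of vertices. Delete vertices of degree at least $\Delta$ in the current graph for as long as possible. If $j$ vertices are deleted, then the remaining set $V$ spans $m'\le m-j\Delta$ edges. Apply Lemma~\ref{lem:reg} to $G[V]$, and give each vertex the mass $\mu_0=1/((1+5\eps)\Delta)$. With respect to $\mu_0$, let $s_v$ be the mass of $N[v]\setminus H(v)$ in $V$, and let $s^*_v$ be the integral of $\kappa(h_u)$ over this set.

Define $\rho_v\ge0$ by~\eqref{eq:cost}, with $s'_v=s^*_v$. By symmetry, $\sum_vs^*_v=\sum_v\kappa(h_v)s_v$ and $\sum_vP_v=\sum_vh_v^2$. Hence
\[
\sum_v\rho_v=\sum_v(h_v+s_v)\le(2m'+|V|)/\Delta .
\]
Keep each $v\in V$ independently with probability $q_v=\max(\frac13,1-\rho_v/2)$. Let $\mu(v)=\mu_0/q_v$ if $v$ is kept, and $\mu(v)=0$ otherwise.

By Hoeffding's inequality, we may fix an outcome with two properties. First, at most $m'/\Delta+o(m/\Delta)$ vertices are not kept. Second, passing from $\mu_0$ to $\mu$ changes each of $h_v$, $s_v$, $s^*_v$, $P_v$, and each entry of $D^2$ and $DH$, by $O(m^{-1/5})$. In particular $h_v\le1$ still holds for all $v$.

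Call $v$ \emph{exceptional} if $H(v)$ contains more than $\eps\Delta$ vertices outside $N[v]$, or if $\err(v)>\eta^{1/4}$ with respect to $\mu_0$. By the definition of $H$, there are $O(\eps)m/\Delta$ vertices of the first type. With respect to $\mu_0$ we have $\|D^2\|^2\le\eta m/\Delta^2$ and $\|H^2\|^2=O(m/\Delta^2)$. Both $\|DH\|^2$ and the integral of the second part of $\err$ are at most $\|D^2\|\|H^2\|$. So there are $O(\eta^{1/4}m/\Delta)$ vertices of the second type.

Let $U$ be the set of kept vertices that are not exceptional, and let $X=V(G)\setminus U$. Then $|X|\le(1+O(\eps))m/\Delta$, and Lemma~\ref{lem:proc} applies to $\mu$ and $U$.

From now on all parameters refer to $\mu$. For $v\in U$ we have $h_v+s_v\le1-3\eps$. Let $s'_v$ be the multiple of $\eps$ in $[s^*_v+\eps,s^*_v+2\eps)$. Then~\eqref{eq:deg} holds, and the cost of $v$ is $2-2q_v+O(\eps)$. Lemma~\ref{lem:pair} and the inequality of arithmetic and geometric means give
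\begin{equation}\label{eq:sum}
\frac{\Gamma(a,b)}{q_a}+\frac{\Gamma(b,a)}{q_b}\ge4\zeta(2)-O(\eps)\qquad(a,b\in U).
\end{equation}
Split $U$ into $m^{o(1)}$ \emph{groups}, according to the class of $v$ and the value of $s'_v$. Then $\Gamma(a,b)$ depends on $b$ only through its group $\calG$, and we write it $\Gamma(a,\calG)$.

Since $E_{ab}\ge h_a\tau+k\eps\min(\tau,1/h_a)/2$, the values $\Gamma(a,b)$ are bounded in terms of $\eps$. For the same reason, restricting their definition to $k\le K$ and $\tau\le K$ loses at most $\eps$, if $K$ is large.

\smallskip
We now construct the interval graphs. Let $T=\lceil(1+C_0\eps)m/(2\Delta)\rceil$, where $C_0$ is a large absolute constant. Add isolated vertices to $X$ until $|X|=2T$. As the maximum degree is $o(T)$, the set $X$ splits into $T$ non-adjacent pairs. We use these pairs in random order, one in each round.

In the round of the pair $zz'$, take a new sample $L,R$ from Lemma~\ref{lem:proc}. Remove the neighbors of $z'$ from $L$ and those of $z$ from $R$. Put $z$ in front of $L$ and $z'$ in front of $R$, and apply Lemma~\ref{lem:seq}. These $T$ interval graphs handle all non-edges meeting $X$. In each of the first $(1-\eps)T$ rounds, any given vertex is adjacent to $z$ or $z'$ with conditional probability $o(1)$.

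We follow the non-edges of $G[U]$ during these first rounds. A non-edge is \emph{set aside} if both its ends occur in the sequences of one round. It is \emph{active} if it has been neither separated nor set aside. We maintain numbers $x(a,\calG)$, initially zero. An active pair $ab$ has weight $\exp(x(a,\calG_b)+x(b,\calG_a))$, where $\calG_v$ is the group of $v$.

At the start of a round, for each $a$ and $\calG$, let $\nu$ be the distribution on the vertices $b\in\calG$ that is proportional to the weights of the active pairs $ab$. If there is no such pair, let $\nu$ be any distribution on $\calG$. Suppose that $a$ occurs exactly once in this round. Let $y$ be the $\nu$-mass of the vertices $b$ such that no term of $N[b]$ precedes $a$ in its sequence. We then increase $x(a,\calG)$ by $\sum_{k\le K}y^k/k$.

This increase is at most $-\log(1-y)$, and at most a fraction $1-y$ of the weight between $a$ and $\calG$ stays active. Each pair that stays active has at most one end occurring in the round. Hence the total active weight never exceeds $|U|^2=m^{1+o(1)}$.

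To estimate the increase, choose $b_1,\dots,b_k$ independently from $\nu$, and let $Y=U\cap\bigcup_iN[b_i]$. Then $y^k$ is the probability that no term of $Y$ precedes $a$, if we ignore $z$ and $z'$. Let $f=1$ on the common set $H(b)$ of the vertices $b\in\calG$, and let $f(u)=\nu\{b:u\in N[b]\}$ elsewhere. This function is admissible, and $u\in Y$ with probability at most $1-(1-f(u))^k$.

We apply Lemma~\ref{lem:proc}(ii) to both sequences, and then Jensen's inequality in $b_1,\dots,b_k$. The effects of $z$, $z'$ and repeated occurrences are $o(\mu(a))$. For small $\eta$, the conditional expectation of the increase is therefore at least $2\mu(a)(\Gamma(a,\calG)-3\eps)$.

The increases are bounded and $T\mu(a)=O(\log m)$. By the Chernoff bound for martingales, the final value satisfies
\[
x(a,\calG)\ge2(1-\eps)T\mu(a)(\Gamma(a,\calG)-3\eps)-\eps\log m
\]
except with probability $m^{-\Omega(1)}$. Call $a$ \emph{unlucky} if this fails for some group. There are $m^{o(1)}$ groups, so we may fix an outcome with $m^{1/2-\Omega(1)}$ unlucky vertices. By Lemma~\ref{lem:proc}(i), we may also assume that at most $m^{1/2+o(1)}$ pairs are set aside.

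Recall that $4\zeta(2)m/\Delta^2\sim\frac12\log m$. By~\eqref{eq:sum}, if $C_0$ is large, every active pair with no unlucky end has final weight at least $m^{1/2+\eps}$. So there are at most $m^{1/2-\eps+o(1)}$ such pairs. We spend one interval graph on each of them, and one on each unlucky vertex.

Finally, a random ordering of $U$ separates a given non-edge of $G[U]$ with probability at least $1/\Delta$. Hence $\lceil\eps m/\Delta\rceil$ suitable orderings separate all but $m^{1/2-\Omega(1)}$ of the pairs set aside. We handle the rest one at a time. In total we have used $(1+O(\eps))m/(2\Delta)$ interval graphs.
\end{proof}

\section{Graphs on surfaces}\label{sec:sur}

We use two published results. Esperet~\cite{Esp17} proved that every graph of Euler genus at most $g$ has a set of at most $60g$ vertices whose removal leaves a graph of boxicity at most $5$. Archdeacon and Grable~\cite{AG} proved that, with high probability, $G(n,p)$ has orientable genus $(1+o(1))pn^2/12$ when $3n^{-1/2}\log^2n\le p\le\frac12$. The reduction at the start of the next proof is that of Scott and Wood~\cite{SW}.

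\begin{thm}\label{th:sur}
The maximum boxicity of a graph embeddable in a given surface of Euler genus $g$ is $\big(\frac3{4\pi}+o(1)\big)\sqrt{g\log g}$ as $g\to\infty$.
\end{thm}

\begin{proof}
Let $G$ be embedded in the surface, and let $X$ be the set given by Esperet's theorem. Let $Y$ be the set of vertices outside $X$ with at most two neighbors in $X$. Five interval graphs handle the non-edges of $G\setminus X$.

A random ordering of $X$ separates a given non-edge between $X$ and $Y$ with probability at least $\frac13$. This event depends only on the end in $X$ and on the neighborhood in $X$ of the other end, so there are $O(g^3)$ different events. Hence $\bo(G)\le\bo(G\setminus Y)+O(\log g)$.

Euler's formula for bipartite graphs shows that at most $2(|X|+g)$ vertices outside $X$ have three or more neighbors in $X$. So $G\setminus Y$ has $O(g)$ vertices. Let $G'$ be its $k$-core, where $k=\sqrt g/\log g$. By Lemma~\ref{lem:core}, $\bo(G)\le\bo(G')+O(\sqrt g)$. If $G'$ has $n'$ vertices and $m'$ edges, then $kn'/2\le m'\le3(n'+g)$. Thus $m'\le(3+o(1))g$, and Theorem~\ref{th:edges} gives the upper bound.

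For the lower bound, fix $\eps>0$ and let $n=\lfloor(1-\eps)\frac3\pi\sqrt{g\log g}\rfloor$. With high probability the graph in Lemma~\ref{lem:low} has orientable genus
\[
(1+o(1))\frac{\pi^2n^2}{36\log n}<\frac{g-1}2 .
\]
It therefore embeds in every surface of Euler genus $g$, orientable or not. Its boxicity is at least $(\frac14-o(1))n$.
\end{proof}

\begin{cor}
The maximum of $\dim(\mathcal P_G)$ over the graphs $G$ embeddable in a given surface of Euler genus $g$ is $\big(\frac3{2\pi}+o(1)\big)\sqrt{g\log g}$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{th:sur}, the inequality $\dim(\mathcal P_G)\le2\,\bo(G)+\chi(G)+4$ of~\cite{EJ}, and Heawood's bound $\chi(G)=O(\sqrt g)$. The random graph above gives the lower bound, by Lemma~\ref{lem:low}.
\end{proof}

\section{Open questions}

Our proof gives no useful rate of convergence, and no information about any fixed small surface. What is the second term in Theorem~\ref{th:sur}?

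The lower bound is attained by a random graph of density $\pi^2/(3\log n)$. Must every nearly extremal graph contain a subgraph of about the same order and density that carries almost all of its genus?

Finally, Lemma~\ref{lem:pair} holds with very little room when nearly half of the edges at each vertex lie in nearly complete bipartite subgraphs. We do not expect such graphs to be close to extremal. It would be interesting to find a construction with more room, which might remove the need for numerical estimates.

\begin{thebibliography}{99}
\bibitem{ACM} A.~Adiga, L.~S.~Chandran and R.~Mathew, Cubicity, degeneracy, and crossing number, \emph{European J. Combin.} 35 (2014).
\bibitem{AG} D.~Archdeacon and D.~A.~Grable, The genus of a random graph, \emph{Discrete Math.} 142 (1995).
\bibitem{EKT} P.~Erd\H os, H.~A.~Kierstead and W.~T.~Trotter, The dimension of random ordered sets, \emph{Random Structures Algorithms} 2 (1991).
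\bibitem{Esp16} L.~Esperet, Boxicity and topological invariants, \emph{European J. Combin.} 51 (2016).
\bibitem{Esp17} L.~Esperet, Box representations of embedded graphs, \emph{Discrete Comput. Geom.} 57 (2017).
\bibitem{EJ} L.~Esperet and G.~Joret, Boxicity of graphs on surfaces, \emph{Graphs Combin.} 29 (2013).
\bibitem{FT} S.~Felsner and W.~T.~Trotter, Dimension, graph and hypergraph coloring, \emph{Order} 17 (2000).
\bibitem{FK99} A.~Frieze and R.~Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999).
\bibitem{FK86} Z.~F\"uredi and J.~Kahn, On the dimensions of ordered sets of bounded degree, \emph{Order} 3 (1986).
\bibitem{GMNS} C.~Groenland, R.~Montgomery, R.~Nenadov and L.~Sauermann, Poset dimension and maximum comparability degree, arXiv:2609.17344.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
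\bibitem{Mat} B.~Mat\'ern, \emph{Spatial Variation}, 2nd ed., Springer, 1986.
\bibitem{Rob} F.~S.~Roberts, On the boxicity and cubicity of a graph, in \emph{Recent Progress in Combinatorics}, Academic Press, 1969.
\bibitem{SW} A.~Scott and D.~R.~Wood, Better bounds for poset dimension and boxicity, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem{Tho} C.~Thomassen, Interval representations of planar graphs, \emph{J. Combin. Theory Ser. B} 40 (1986).
\end{thebibliography}
\end{document}
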